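\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\A{\mathbf{A}}
\def\cO{\mathcal{O}}
\def\Dp{D_{\operatorname{perf}}}
\def\Dc{D^b_{\operatorname{coh,c}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Locally-finite functors on perfect complexes]{Locally-finite functors on perfect complexes without separatedness or finite type}
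\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Noetherian scheme over a Noetherian ring, or a quasi-compact and quasi-separated scheme over a complete Noetherian local ring. We prove that the locally-finite cohomological functors on the perfect derived category of $X$ are the bounded coherent complexes with proper support if and only if every morphism from a proper scheme to $X$ is proper. For non-Noetherian schemes over a general Noetherian ring, we find the exact conditions on the ring under which faithfulness, fullness and essential surjectivity persist.
\end{abstract}

\maketitle

\section{Introduction}

A coherent complex can often be recovered from the maps it receives from perfect complexes. For a projective variety $X$ over a field, Bondal and Van den Bergh showed that each locally-finite cohomological functor on $\Dp(X)$ comes from a bounded coherent complex \cite[Theorem A.1]{BvB}. Ballard upgraded this to an equivalence of categories \cite[Theorems 1 and 3.2]{Bal}. For $X$ quasi-projective over a field, he proved that the restricted Yoneda functor
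\[
 y:\Dc(X)\to\Dp(X)^\vee,
\]
from bounded coherent complexes with proper support to locally-finite cohomological functors, is an equivalence. Neeman proved the same for every scheme that is proper over a Noetherian ring \cite{Nee18}.

There are several close relatives. Hall and Priver prove representability for proper stacks with finite diagonal over a field \cite[Corollary 2.5]{HP}. Versions for enhanced functors appear in \cite{BNP,Ros}, and criteria for a given complex to be coherent appear in \cite[Tag 0CTT]{Stacks}, \cite[Theorem 2.4]{HP} and \cite{San}. The identification with coherent complexes in these works is made for separated spaces of finite type. In this paper we drop both hypotheses and determine exactly when Ballard's theorem holds.

Throughout, $R$ is a nonzero commutative Noetherian ring, and all schemes are quasi-compact and quasi-separated $R$-schemes. Consider the following condition on $X$.
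\begin{itemize}
\item[$(\star)$] Every $R$-morphism from a proper $R$-scheme to $X$ is proper.
\end{itemize}
All separated schemes satisfy $(\star)$. Over a field, affine space with a doubled origin satisfies it, while the projective line with a doubled origin does not. Here is our main result.

\begin{Thm1}
Assume that $X$ is Noetherian, or that $R$ is a complete local ring (for instance a field). Then $y:\Dc(X)\to\Dp(X)^\vee$ is fully faithful. It is an equivalence if and only if $X$ satisfies $(\star)$.
\end{Thm1}

When $X$ is separated and of finite type, one can deduce this from Neeman's theorem by a Nagata compactification. In general there is no compactification, and the main task is to manufacture a morphism from a proper scheme out of a functor. The functor need not be built from direct images along such morphisms, see example \ref{eg:exotic}. In section \ref{sec:supp} we attach a support to a functor that is not yet known to be representable. In section \ref{sec:model} we find the proper scheme inside a Grassmannian. Theorem 1 follows in section \ref{sec:rep}.

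It remains to ask what happens when $X$ is not Noetherian and $R$ is not complete. The answer, completed in section \ref{sec:sharp}, is governed by the cotorsion dimension
\[
 d(R)=\sup\{n : \Ext^n_R(F,R)\neq0\text{ for some flat $R$-module }F\}.
\]

\begin{Thm2}
The functor $y:\Dc(X)\to\Dp(X)^\vee$ is
\begin{enumerate}
\item faithful for all $X$ satisfying $(\star)$ if and only if $d(R)=0$;
\item full for all $X$ satisfying $(\star)$ if and only if $d(R)\leq1$;
\item essentially surjective for all $X$ satisfying $(\star)$ if and only if $d(R)\leq2$.
\end{enumerate}
When one of these properties fails, it fails for an affine $X$.
\end{Thm2}

One has $d(R)\leq\dim R$, and $d(R)=0$ exactly when $R$ is a finite product of complete local rings \cite{Jen,RG}. So the assumption in theorem 1 cannot be omitted. For $R=\mathbf C[x_1,x_2,x_3]$, the property in (3) turns out to be equivalent to the continuum hypothesis.

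\section{Preliminaries}

As in \cite{Bal}, we write $[A,B]$ for the morphisms from $A$ to $B$. Products of schemes are taken over $R$, and functors between derived categories are derived. $D(X)$ is the derived category of complexes with quasi-coherent cohomology. $\Dc(X)$ consists of the bounded complexes each of whose cohomology sheaves is a coherent sheaf on a closed subscheme proper over $R$.

An $R$-linear cohomological functor $H:\Dp(X)^\circ\to\Mod R$ is \textbf{locally-finite} if $\bigoplus_jH(P[j])$ is a finite $R$-module for every $P$. These functors and their natural transformations form $\Dp(X)^\vee$. For an object $M$ of a compactly-generated category, $yM$ is the restriction of $[-,M]$ to the compact objects. A morphism killed by $y$ is a \textbf{phantom map}. By Grothendieck's finiteness theorem, $y(f_*F)$ is locally-finite whenever $f:Y\to X$ has $Y$ proper over $R$ and $F$ is coherent. Hence $y$ takes $\Dc(X)$ to $\Dp(X)^\vee$.

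A closed subset $T\subset X$ is \textbf{admissible} if its complement is quasi-compact. The support of a perfect complex is admissible. Let $D_T(X)$ be the category of complexes supported on $T$. We use three standard results.
\begin{itemize}
\item[(F1)] The compact objects of $D(X)$ are the perfect complexes. For $T$ admissible, $D_T(X)$ is generated as a localizing subcategory by one perfect complex $G_T$ (\cite[Theorem 3.1.1]{BvB}, \cite[Theorem 6.8]{Rou}). Perfect complexes that generate $D(X)$ generate $\Dp(X)$ as a thick subcategory \cite{Nee92}.
\item[(F2)] Let $U$ be a quasi-compact open and $T$ be admissible. If $P$ is perfect on $U$ and supported on $T\cap U$, then $P\oplus P[1]$ extends to a perfect complex on $X$ supported on $T$ \cite[5.2.2]{TT}.
\item[(F3)] If $X$ is Noetherian and $M$ is bounded and coherent, there are maps from perfect complexes to $M$ whose cones lie in arbitrarily negative degrees \cite[Theorem 4.1]{LN}.
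\end{itemize}

For a quasi-compact open $j:U\to X$ with complement $T$, put $e_U=j_*\cO_U$ and form the triangle $e_T\to\cO_X\to e_U$. We have $e_U\otimes e_{U'}=e_{U\cap U'}$ and $e_T\otimes e_{T'}=e_{T\cap T'}$. The product $e_U\otimes e_{T'}$ vanishes if $U\cap T'=\emptyset$.

A \textbf{homology theory} on $X$ is an $R$-linear homological functor $h:D(X)\to\Mod R$ that preserves coproducts. By \cite[Section 2]{Kra}, an $R$-linear cohomological functor $H$ on $\Dp(X)$ determines one, functorially in $H$, through
\[
 h(F)=\colim_{P\to F}H(P^\vee),\qquad P\text{ perfect}.
\]
If $H=yM$, then $h(F)=H^0(X,F\otimes M)$. We call $h$ locally-finite if $H$ is. Set
\[
 h^*(F)=\bigoplus_jh(F[j]),\qquad h^*(U,F)=h^*(e_U\otimes F),\qquad h^*(U)=h^*(U,\cO_X).
\]
The group $h^*(U,F)$ depends only on $F|_U$ and is an $\cO(U)$-module. These groups have Mayer--Vietoris sequences. Since $h$ takes homotopy colimits of sequences to colimits, $h^*(U_f,F)=h^*(U,F)[1/f]$ for $f\in\cO(U)$.

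\section{The support of a locally-finite functor}
\label{sec:supp}

Fix a homology theory $h$ on $X$. The following is a variant, for functors, of the support defined by tensor idempotents in \cite{BF}.

\begin{defn}
A pair $(U,T)$, with $U$ quasi-compact open and $T$ admissible, is \textbf{null} if $h(e_U\otimes e_T\otimes-)=0$. The \textbf{support} $S=\supp h$ is the complement of the union of the sets $U\cap T$ over all null pairs.
\end{defn}

The sets $U\cap T$ form a basis of the constructible topology, so $S$ is closed in that topology.

\begin{lem}\label{lem:supp}
Let $U$ be a quasi-compact open and $T$ be admissible.
\begin{enumerate}
\item $(U,T)$ is null if and only if $S\cap T\cap U=\emptyset$.
\item Let $O_1,\dots,O_k\subset U$ be quasi-compact opens such that $S\cap T\cap U$ is the disjoint union of the sets $S\cap T\cap O_a$. For $F\in D_T(X)$, restriction gives an isomorphism $h^*(U,F)\cong\bigoplus_ah^*(O_a,F)$.
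\item The support of $h(G_T\otimes-)$ is $S\cap T$.
\item If $q:X'\to X$ is flat, then $\supp(h\circ q_*)\subset q^{-1}S$.
\item If $U$ is affine and $h^*(U)$ is a Noetherian $\cO(U)$-module, then $S\cap U$ is the support of this module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) One direction is the definition. Suppose $U\cap T$ misses $S$. The constructible topology is compact, so $U\cap T$ is covered by finitely many sets $U_a\cap T_a$ with $(U_a,T_a)$ null. Tensor $e_U\otimes e_T$ in turn with the triangles attached to all the opens $U_a$ and $X\setminus T_a$. This writes it as an iterated extension of products of idempotents. Each product either has a factor $e_{U_a}\otimes e_{T_a}$, or belongs to sets with empty intersection and is zero. So $(U,T)$ is null.

(2) Let $O=\bigcup O_a$. By (1), the pairs $(U,T\setminus O)$ and $(O_a\cap\bigcup_{b<a}O_b,T)$ are null. Apply Mayer--Vietoris.

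(3) We have $G_T=G_T\otimes e_T$, and $e_T$ lies in the localizing subcategory generated by $G_T$. So $(U,T')$ is null for $h(G_T\otimes-)$ exactly when $(U,T'\cap T)$ is null for $h$. Now use (1).

(4) Null pairs pull back to null pairs, by base change and the projection formula.

(5) If $h^*(U)_x=0$, then $h^*(U_f)=0$ for some $U_f\ni x$. Since $\cO$ generates $D(U_f)$, the pair $(U_f,X)$ is null. Conversely, let $x\in U\setminus S$. There is a null pair $(U_f,T')$ with $x\in U_f\cap T'=V(g_1,\dots,g_k)$. Let $K_a$ be the Koszul complex on $g_1,\dots,g_a$. The modules $h^*(U_f,K_a)$ are Noetherian, and $h^*(U_f,K_{a-1})/g_a$ embeds in $h^*(U_f,K_a)$. The last of them is zero. By Nakayama's lemma they all vanish at $x$.
\end{proof}

Let $Z\subset X$ be a closed subscheme and $U\subset X$ an affine open. We call $\phi:U\to\A^m$ \textbf{adapted} to $Z$ if the graph of $\phi|_{U\cap Z}$ is closed in $Z\times\A^m$. This property survives the addition of more coordinates. The use of graphs in the next lemma follows the coherence criteria of \cite{BNP,Stacks}.

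\begin{lem}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item An adapted $\phi$ exists if $Z$ is separated, or if $Z$ is covered by affine opens of $X$ that contain $U$.
\item Suppose $h$ is locally-finite, $S\subset Z$, and $\phi$ is adapted to $Z$. Then $h^*(U)$ is finite over $R[x_1,\dots,x_m]$, acting through $\phi$. The closed subscheme of $U$ defined by $\Ann h^*(U)$ is of finite type over $R$, and its underlying set is $S\cap U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In both cases $Z$ is covered by finitely many affine opens $W$ such that $Z\cap U\cap W$ is affine, with ring generated by $\cO(U)$ and $\cO(W)$. This ring is of finite type over $\cO(W)$. Choose finitely many elements of $\cO(U)$ that generate it over $\cO(W)$ for every $W$.

(2) Let $A=R[x_1,\dots,x_m]$, let $q:X\times\A^m\to X$ be the projection, and put $g=h\circ q_*$. The $A$-module $g^*(q^*G_X)=h^*(G_X)\otimes_RA$ is finite. Since $q$ is affine, $q^*G_X$ is a generator. So $g^*(P)$ is finite over $A$ for every perfect $P$.

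The graph $\Gamma\subset U\times\A^m$ of $\phi$ has a Koszul resolution. By (F2), $\cO_\Gamma\oplus\cO_\Gamma[1]$ extends to a perfect complex $P$ on $X\times\A^m$. Let $T$ be its support. The set $T\cap q^{-1}Z$ is the disjoint union of the closed sets $\Gamma\cap q^{-1}Z$ and $T\cap q^{-1}(Z\setminus U)$. Take $O_1=q^{-1}U$, and let $O_2$ be a quasi-compact open that contains the second set and misses the first. By lemma \ref{lem:supp}(2) and (4), the module $g^*(O_1,P)\cong h^*(U)^{\oplus2}$ is a summand of $g^*(P)$. So it is finite over $A$.

The ring $\cO(U)/\Ann h^*(U)$ embeds in $\End_A(h^*(U))$ and is therefore finite over $A$. Lemma \ref{lem:supp}(5) identifies its spectrum with $S\cap U$.
\end{proof}

\begin{cor}\label{cor:noeth}
If $h$ is locally-finite, then $S$ is a Noetherian space, and each closed subset of $S$ has a finite dense subset.
\end{cor}

\begin{proof}
Cover $X$ by affine opens $W_1,\dots,W_n$. For nonempty $I\subset\{1,\dots,n\}$, put $T_I=X\setminus\bigcup_{i\notin I}W_i$, and cover $\bigcap_{i\in I}W_i$ by finitely many affine opens $U$. The resulting sets $T_I\cap U$ cover $X$. As $T_I\subset\bigcup_{i\in I}W_i$, lemma \ref{lem:graph} applies to $h(G_{T_I}\otimes-)$, with $Z=T_I$. So $S$ is a finite union of subspaces $S\cap T_I\cap U$, each homeomorphic to a Noetherian scheme.
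\end{proof}

\begin{lem}\label{lem:image}
If $Y$ is proper over $R$ and $f:Y\to X$ is proper, then the scheme-theoretic image $Z$ of $f$ is proper over $R$. In particular, a finite union of closed subschemes proper over $R$ is proper over $R$.
\end{lem}

\begin{proof}
Since $Y\to Z$ is proper and surjective, $Z$ is separated and universally closed over $R$. Let $U$ be an affine open and let $\phi:U\to\A^m$ be adapted to $Z$. Then $f^{-1}U$ is closed in $Y\times\A^m$, hence proper over $\A^m$. So $\cO(Z\cap U)\subset\cO(f^{-1}U)$ is finite over $R[x_1,\dots,x_m]$, and $Z$ is of finite type.
\end{proof}

\section{Proper models}
\label{sec:model}

In this section $X$ and $R$ are arbitrary, and closures carry their reduced structure. Our goal is the following.

\begin{thm}\label{thm:support}
These conditions on $X$ are equivalent.
\begin{enumerate}
\item $X$ satisfies $(\star)$.
\item The support of each locally-finite homology theory lies in a closed subscheme proper over $R$.
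\item Each $M\in D(X)$ with $yM$ locally-finite lies in $\Dc(X)$.
\end{enumerate}
They hold whenever $y:\Dc(X)\to\Dp(X)^\vee$ is essentially surjective.
\end{thm}

It will follow by Noetherian induction from the next statement, which does not assume $(\star)$.

\begin{prop}\label{prop:model}
Let $h$ be locally-finite with support $S$. Let $\eta\in S$, and let $Z$ be its closure in $X$. Suppose that every other point of $S\cap Z$ has closure proper over $R$. Then there is a dominant morphism $Y\to Z$ with $Y$ integral and proper over $R$.
\end{prop}

We prove the proposition in several steps. The functor will provide a coherent sheaf on a compactification of an open subset of $Z$. Along the boundary, this sheaf splits according to the possible limit points in $X$. After a modification the summands become locally free, and each nonzero summand yields a local map to $Z$. Finally we glue these maps.

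We begin with some reductions. As $S$ is Noetherian, there is an admissible $T\supset Z$ with $S\cap T=S\cap Z$. Replacing $h$ by $h(G_T\otimes-)$, we may assume $S\subset Z$. Cover $Z$ by affine opens $W_1,\dots,W_n$ containing $\eta$, and let $j$ be the inclusion of their union. By (F2) and lemma \ref{lem:supp}, $h\circ j_*$ is locally-finite with support $S$. So we may assume $X=\bigcup W_i$.

Choose an affine open $U$ with $\eta\in U\subset\bigcap W_i$. Put
\[
 V=Z\cap U,\qquad N=h^*(U,\cO_X\oplus\cO_X[1]).
\]
By lemma \ref{lem:graph}, $N$ is a finite $\cO(U)$-module with support $S\cap U$. This set is closed in $U$ and contains $\eta$, so it equals $V$. By the same lemma, $V$ is of finite type over $R$. Shrink $U$ around $\eta$ so that $N\otimes_{\cO(U)}\cO(V)$ is free, necessarily of rank $r>0$. Let $E$ be the closure of $S\setminus U$. It is proper over $R$, by our hypothesis, corollary \ref{cor:noeth} and lemma \ref{lem:image}.

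Choose $\phi_0:U\to\A^{m_0}$, with $m_0\geq1$, that is adapted to $X$ and is a closed immersion on $V$. For $1\leq i\leq n$, choose $\phi_i:W_i\to\A^{m_i}$ that is a closed immersion on $E\cap W_i$. Together these give
\[
 \phi:U\to\Pi:=\P^{m_0}\times\dots\times\P^{m_n}.
\]
Let $\Delta\subset\Pi$ be the preimage of the hyperplane at infinity in $\P^{m_0}$. The graph $\Gamma$ of $\phi$ is closed both in $U\times\Pi$ and in $X\times(\Pi\setminus\Delta)$. For $i\geq1$, let $\Gamma_i\subset W_i\times\Pi$ be the preimage of the graph of $\phi_i$. Set
\[
 T_\infty=\bigl((X\setminus U)\times\Delta\bigr)\setminus\bigcup_{i\geq1}\bigl((W_i\times\Pi)\setminus\Gamma_i\bigr).
\]
This set is closed and contains $\overline\Gamma\setminus\Gamma$. So $T_\infty$ and $\Gamma\cup T_\infty$ are closed and constructible, hence admissible. By (F2), there is a perfect complex $P$ on $X\times\Pi$, supported on $\Gamma\cup T_\infty$, that restricts to $\cO_\Gamma\oplus\cO_\Gamma[1]$ on $U\times\Pi$.

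Let $q:X\times\Pi\to X$ be the projection, and put $g=h\circ q_*$. Let $E'=T_\infty\cap(E\times\Pi)$, with its reduced structure. Then
\begin{equation}\label{eq:supp}
 \supp g\cap T_\infty\subset E'.
\end{equation}
The projection $\pi:E'\to\Pi$ is proper. By the choice of $\phi_i$, it is an immersion on each $E'\cap(W_i\times\Pi)$. In particular, its fibers are finite.

\begin{defn}
An affine open $\Omega\subset\Pi$ is \textbf{small} if $\Delta\cap\Omega$ is principal and each connected component of $\pi^{-1}\Omega$ lies in some $W_i\times\Omega$. These components are the \textbf{sheets} over $\Omega$.
\end{defn}

Each sheet maps injectively to $\Omega$. An affine open subset of a small open is small.

\begin{lem}
The small opens cover $\Pi$.
\end{lem}

\begin{proof}
Let $C$ be an irreducible component of $E'$. The map $C\to\pi(C)$ is an open immersion on each $C\cap(W_i\times\Pi)$. The local inverses agree generically, so they agree on overlaps because $C$ is separated. Hence $\pi$ is injective on $C$.

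Fix $p\in\Pi$. For $z\in\pi^{-1}(p)$, let $E_z$ be the union of the irreducible components through $z$, and choose $i(z)$ with $z\in W_{i(z)}\times\Pi$. Then $E_z\cap\pi^{-1}(p)=\{z\}$. So the closed sets $E_z\cap E_{z'}$, for $z\neq z'$, and $E_z\setminus(W_{i(z)}\times\Pi)$ miss $\pi^{-1}(p)$. Remove from $\Pi$ their images, and the images of the components that miss $\pi^{-1}(p)$. In what remains, any affine neighborhood of $p$ on which $\Delta$ is principal is small.
\end{proof}

For affine opens $\Omega\subset\Pi$, put $\mathcal M(\Omega)=g^*(X\times\Omega,P)$. This commutes with principal localization, so it defines a quasi-coherent sheaf $\mathcal M$ on $\Pi$. On the standard affine charts it is finite, as in the proof of lemma \ref{lem:graph}. Thus $\mathcal M$ is coherent. Over $\Pi\setminus\Delta$, the complex $P$ is $\cO_\Gamma\oplus\cO_\Gamma[1]$, and so $\mathcal M$ is $\phi_*\widetilde N$ there.

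Now let $\Omega=\Spec A$ be small, with $\Delta\cap\Omega$ cut out by $t$. Write $\phi^{-1}\Omega=\Spec B$ and
\[
 N_\Omega=\mathcal M(\Omega)[1/t]=N\otimes_{\cO(U)}B.
\]
Let $\Lambda\subset N_\Omega$ be the image of $\mathcal M(\Omega)$. Let $\hat A$ be the $t$-adic completion of $A$, and put
\[
 \hat\Lambda=\Lambda\otimes_A\hat A,\qquad\hat N=N_\Omega\otimes_A\hat A=\hat\Lambda[1/t].
\]
The ring $\cO(W_i\times\Omega)$ acts on $\hat N$ through $B$. Since $\Gamma$ is closed over $\Pi\setminus\Delta$, the map $\cO(W_i\times\Omega)[1/t]\to B$ is surjective.

\begin{lem}\label{lem:split}
There are decompositions of $\hat A$-modules $\hat\Lambda=\bigoplus_\Sigma L_\Sigma$, indexed by the sheets over $\Omega$, with these properties.
\begin{enumerate}
\item $L_\Sigma[1/t]$ is a $B$-submodule of $\hat N$.
\item If $\Sigma\subset W_i\times\Omega$, then $L_\Sigma$ is stable under $\cO(W_i\times\Omega)$. A function vanishing on $\Sigma$ acts nilpotently on $L_\Sigma/t$.
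\item If $\Sigma'\subset\Sigma$ is a sheet over $\Omega'\subset\Omega$, then $L_{\Sigma'}/t\subset(L_\Sigma/t)\otimes_A\cO(\Omega')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_\infty$ be the cone of $P\to e_{X\times(\Pi\setminus\Delta)}\otimes P$. It is supported on $T_\infty$. The module $Q=g^*(X\times\Omega,P_\infty)$ is $t$-power torsion, and we have an exact sequence
\[
 0\to N_\Omega/\Lambda\to Q\to\mathcal M(\Omega).
\]
As $\mathcal M(\Omega)$ is Noetherian and $N_\Omega/\Lambda$ is $t$-divisible, $N_\Omega/\Lambda=t^cQ$ for large $c$.

For each sheet choose a quasi-compact open $O_\Sigma\subset X\times\Omega$ with $O_\Sigma\cap E'=\Sigma$. By \eqref{eq:supp} and lemma \ref{lem:supp}(2),
\[
 Q=\bigoplus_\Sigma Q_\Sigma,\qquad Q_\Sigma=g^*(O_\Sigma,P_\infty).
\]
Shrinking the $O_\Sigma$ does not change this decomposition, so it is independent of their choice. It induces $N_\Omega/\Lambda=\bigoplus t^cQ_\Sigma$. The $t^k$-torsion of $N_\Omega/\Lambda$ is $t^{-k}\Lambda/\Lambda\cong\Lambda/t^k$. Passing to the limit over $k$ gives $\hat\Lambda=\bigoplus L_\Sigma$, where $L_\Sigma[1/t]/L_\Sigma=t^cQ_\Sigma$ inside $\hat N/\hat\Lambda=N_\Omega/\Lambda$.

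Over $\Omega'$ we may take $O_{\Sigma'}\subset O_\Sigma$ whenever $\Sigma'\subset\Sigma$. Hence $Q_\Sigma\otimes_A\cO(\Omega')=\bigoplus_{\Sigma'\subset\Sigma}Q_{\Sigma'}$, and (3) follows.

Suppose $\Sigma\subset W_i\times\Omega$, and take $O_\Sigma\subset W_i\times\Omega$. Since $\Gamma\subset W_i\times\Pi$, the map $N_\Omega\to Q_\Sigma$ factors as
\[
 N_\Omega=g^*(W_i\times\Omega_t,P)\to g^*(W_i\times\Omega,P_\infty)\to Q_\Sigma.
\]
So it is linear over $\cO(W_i\times\Omega)$. The same holds for its extension $\hat N\to Q_\Sigma\otimes_A\hat A=Q_\Sigma$, whose kernel is
\[
 K_\Sigma=L_\Sigma\oplus\bigoplus_{\Theta\neq\Sigma}L_\Theta[1/t].
\]
The submodule $\bigcap_kt^kK_\Sigma=\bigoplus_{\Theta\neq\Sigma}L_\Theta[1/t]$ is then stable under $\cO(W_i\times\Omega)[1/t]$, hence under $B$. Intersecting these submodules over all sheets but one gives (1).

It follows that $L_\Sigma=K_\Sigma\cap L_\Sigma[1/t]$ is stable under $\cO(W_i\times\Omega)$, and that $L_\Sigma/t\cong t^{-1}L_\Sigma/L_\Sigma$ embeds linearly in $Q_\Sigma$. If $f$ vanishes on $\Sigma$, then $Q_\Sigma[1/f]=g^*((O_\Sigma)_f,P_\infty)=0$ by lemma \ref{lem:supp}(1). As $L_\Sigma/t$ is finite over $A$, this proves (2).
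\end{proof}

We can now define $Y$. The map $\phi$ embeds $V$ as a closed subscheme of $\Pi\setminus\Delta$, and $\mathcal M|_V$ has the free quotient $N\otimes_{\cO(U)}\cO_V$. This lifts $V$ to the Grassmannian of rank $r$ quotients of $\mathcal M$. Let $Y$ be the closure of $V$ there, let $\rho:Y\to\Pi$ be the projection, and let $\rho^*\mathcal M\to\mathcal E$ be the tautological locally free quotient. The scheme $Y$ is integral and proper over $R$. The complement of $V$ in $Y$ is $Y_\infty=\rho^{-1}\Delta$.

An \textbf{extension} is a morphism $s:Y'\to Z$, with $Y'\subset Y$ open, that agrees with the inclusion on $V\cap Y'$. A sheet $\Sigma$ over $\Omega$ is \textbf{active} at $w\in Y_\infty\cap\rho^{-1}\Omega$ if $L_\Sigma/t\subset\Lambda/t$ has nonzero image in $\mathcal E\otimes k(w)$. This makes sense because $\mathcal E$ has no $t$-torsion, so that the map from $\mathcal M(\Omega)$ factors through $\Lambda$.

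\begin{lem}\label{lem:active}
Let $\Omega$ be small and $w\in Y_\infty\cap\rho^{-1}\Omega$.
\begin{enumerate}
\item Some sheet over $\Omega$ is active at $w$.
\item The locus where a given sheet is active is open and closed in $Y_\infty\cap\rho^{-1}\Omega$.
\item If a sheet over $\Omega'\subset\Omega$ is active at $w$, so is the sheet over $\Omega$ containing it.
\item If $\Sigma$ is active at $w$, there is an extension $s$ on a neighborhood $Y'$ of $w$ with $(s,\rho)(Y_\infty\cap Y')\subset\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y'=\Spec C\subset\rho^{-1}\Omega$ be a neighborhood of $w$. Let $\hat C$ be the $t$-adic completion of $C$, and put $\hat{\mathcal E}=\mathcal E(Y')\otimes_C\hat C$. By construction,
\[
 \hat{\mathcal E}[1/t]=\hat N\otimes_{B\otimes_A\hat A}\hat C[1/t],
\]
and the image of $\hat\Lambda$ generates $\hat{\mathcal E}$ over $\hat C$. Let $\mathcal E_\Sigma$ be the $\hat C$-span of the image of $L_\Sigma$. The sum of the $\mathcal E_\Sigma$ is $\hat{\mathcal E}$. By lemma \ref{lem:split}(1), it is direct after inverting $t$, and so it is direct. Thus each $\mathcal E_\Sigma$ is finite projective over $\hat C$, and $\Sigma$ is active exactly where $\mathcal E_\Sigma$ has positive rank. This gives (1) and (2). Part (3) follows from lemma \ref{lem:split}(3).

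For (4), shrink $Y'$ so that $\Sigma$ is active on all of $Y_\infty\cap Y'$. Every maximal ideal of $\hat C$ contains $t$, so $\mathcal E_\Sigma$ has positive rank everywhere and its trace ideal is $\hat C$. Hence an element of $\hat C[1/t]$ that preserves $\mathcal E_\Sigma$ lies in $\hat C$. Since $C[1/t]/C=\hat C[1/t]/\hat C$, an element of $C[1/t]$ that preserves $\mathcal E_\Sigma$ lies in $C$.

Suppose $\Sigma\subset W_i\times\Omega$. By lemma \ref{lem:split}(2), the restriction map $\cO(W_i)\to C[1/t]$ lands in $C$. This gives $s:Y'\to W_i$, which factors through $Z$ because $Y'$ is integral. If $f\in\cO(W_i\times\Omega)$ vanishes on $\Sigma$, then $f^k/t$ preserves $L_\Sigma$ for large $k$. So $(s,\rho)^*f^k\in tC$. As $\Sigma$ is closed in $W_i\times\Omega$, this proves (4).
\end{proof}

\begin{lem}\label{lem:unique}
Two extensions defined near $w\in Y$ agree near $w$ if they take the same value at $w$. This is always the case when $\dim\cO_{Y,w}\geq2$.
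\end{lem}

\begin{proof}
If the values agree, then near $w$ both extensions map an integral scheme to one affine open, and they agree generically. So they agree near $w$.

For the second claim we may assume $w\in Y_\infty$. The ring $\cO_{Y,w}$ has infinitely many primes of height one, and only finitely many contain $t$. So $w$ is a specialization of some $v\in V$ with $v\neq\eta$. Since $V\subset S$, the closure of $v$ in $Z$ is proper, hence separated. Both extensions map the closure of $v$ in their common domain to this separated scheme, and they agree on its dense open intersection with $V$. So they agree at $w$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:model}]
Let $\Xi$ be the finite set of points of $Y_\infty$ of codimension one in $Y$. For each $\xi\in\Xi$, there is a point $z_\xi\in\pi^{-1}(\rho(\xi))$ whose sheet over \emph{every} small neighborhood of $\rho(\xi)$ is active at $\xi$. Otherwise, since the fiber is finite, lemma \ref{lem:active}(3) would give a small neighborhood over which no sheet meeting the fiber is active at $\xi$. This contradicts parts (1) and (4) of that lemma.

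For each closed point $w\in Y$, choose an extension $s_w$ on a neighborhood $Y_w$. This is possible by lemma \ref{lem:active}. Shrink $Y_w$ so that every point of $\Xi\cap Y_w$ specializes to $w$. The $Y_w$ cover $Y$, and we claim that the $s_w$ glue. By lemma \ref{lem:unique}, it is enough to show $s_w(\xi)=s_{w'}(\xi)$ for $w\neq w'$ and $\xi\in\Xi\cap Y_w\cap Y_{w'}$.

Such a $\xi$ specializes to two different points, so it is not closed. Therefore $\dim\cO_{Y,w}\geq2$. Take a small $\Omega\ni\rho(w)$. It contains $\rho(\xi)$. The sheet $\Sigma$ through $z_\xi$ is active at $\xi$, hence at $w$ by lemma \ref{lem:active}(2). The extension provided by lemma \ref{lem:active}(4) equals $s_w$ near $w$, so $(s_w,\rho)(\xi)\in\Sigma$. As $\Sigma$ injects into $\Omega$, we get $(s_w,\rho)(\xi)=z_\xi$. The same holds for $w'$. So $s_w(\xi)=q(z_\xi)=s_{w'}(\xi)$, and we obtain a morphism $Y\to Z$ that is the identity on $V$.
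\end{proof}

\begin{proof}[Proof of theorem \ref{thm:support}]
Assume (1), and let $h$ be locally-finite with support $S$. Suppose the closure $Z$ of some $\eta\in S$ is not proper. By corollary \ref{cor:noeth}, we can choose such an $\eta$ with $S\cap Z$ minimal. Proposition \ref{prop:model} gives a morphism from a proper scheme to $X$ with scheme-theoretic image $Z$. By $(\star)$ and lemma \ref{lem:image}, $Z$ is proper, a contradiction. As $S$ has a finite dense subset, its closure is proper. This is (2).

Assume (2), and let $yM$ be locally-finite. By lemma \ref{lem:graph}, the sheaf $\bigoplus_j\mathcal H^j(M)$ is of finite type. Its annihilator defines a closed subscheme of finite type over $R$ whose underlying set lies in a proper closed subscheme. The former subscheme is then proper too, which gives (3).

Finally, let $f:Y\to X$ with $Y$ proper over $R$. If (3) holds, or if $y$ is essentially surjective, then $y(f_*\cO_Y)\cong yM$ with $M\in\Dc(X)$. Let $Z$ be a proper closed subscheme supporting $M$. Comparing homology theories gives $H^0(f^{-1}U,\cO_Y)=0$ for each affine open $U$ missing $Z$. So $Y_{\mathrm{red}}\to X$ factors through $Z$ and is proper. Hence $f$ is proper.
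\end{proof}

Without $(\star)$, one might hope that the locally-finite objects are at least generated by direct images from proper schemes. They are not.

\begin{eg}\label{eg:exotic}
Let $p:X\to\P^1_k$ be the projective line over a field with two origins $o_1,o_2$ above $t=0$. Choose $a\in tk[[t]]$ transcendental over $k(t)$. Write $k[[t]]^2=L_1\oplus L_2$, with summands spanned by $(1,a)$ and $(a,1)$. Let $\mathcal F\subset k(t)^2$ be the quasi-coherent sheaf that is $\cO^2$ away from the origins and has stalk $k(t)^2\cap(L_i\oplus L_{3-i}[1/t])$ at $o_i$. Then $k(t)^2/\mathcal F_{o_i}=L_i[1/t]/L_i$. It follows that $p_*\mathcal F=\cO^2$ and that $\mathcal F_{o_1}/t$ has dimension one. Since $k(o_1)$ and $p^*\Dp(\P^1_k)$ generate $D(X)$, the functor $y\mathcal F$ is locally-finite.

For any $M$ with $yM$ locally-finite, $p_*M$ is coherent, and its completion at $0$ is the sum of the derived completions of $M$ at $o_1$ and $o_2$. So the generic stalk $W$ of $\mathcal H^0(M)$ comes with an idempotent on $W\otimes_{k(t)}k((t))$. This is a homological functor to the abelian category of such pairs, in which all objects have finite length. For the direct image of a coherent complex from a proper scheme, the splitting exists over the henselization at $0$. The entries of the idempotent are then algebraic over $k(t)$, and this property passes to subquotients. But $\mathcal F$ gives a simple pair that is not algebraic. So $\mathcal F$ lies outside the thick subcategory generated by these direct images.
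\end{eg}

\section{Representability}
\label{sec:rep}

We treat Noetherian schemes first. The next lemma is the approximation argument of \cite[Lemmas 3.5 and 3.6]{Bal} and \cite{Nee18}.

\begin{lem}\label{lem:ff}
If $X$ is Noetherian, then $y$ is fully faithful on bounded coherent complexes.
\end{lem}

\begin{proof}
Given $M$ and $N$, use (F3) to find $a:P\to M$, with $P$ perfect, that induces $[M,N]\cong[P,N]$. This proves faithfulness. For $\nu:yM\to yN$, let $f:M\to N$ be the map with $fa=\nu(a)$. Let $b$ be any map from a perfect complex to $M$. Choose an approximation $a':P'\to M$ whose cone is so negative that $[M,N]\cong[P',N]$ and both $a$ and $b$ factor through $a'$. Write $a=a'u$. Composition with $u$ is bijective on maps to $N$, and $\nu(a')u=fa'u$. So $\nu(a')=fa'$, and therefore $\nu(b)=fb$.
\end{proof}

Once the support is known to be proper, Brown's construction applies, much as in \cite{Nee18}.

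\begin{lem}\label{lem:es}
Let $X$ be Noetherian and $H\in\Dp(X)^\vee$. If the associated homology theory $h$ is supported in a proper closed subscheme $Z$, then $H\cong yM$ for some $M\in D(X)$.
\end{lem}

\begin{proof}
Put $G=G_Z^\vee$. For perfect $F$, the module $\bigoplus_j[G[j],F]$ is finite over $R$, since $G_Z\otimes F\in\Dc(X)$. Choose a finite sum $F_1$ of shifts of $G$ and a map $yF_1\to H$ that is surjective on all shifts of $G$. Suppose $yF_k\to H$ is given. Its total kernel on the shifts of $G$ is finitely generated. Generators assemble into a map $G'\to F_k$, with $G'$ a finite sum of shifts of $G$. Let $F_{k+1}$ be the cone. As $H$ is cohomological, $yF_k\to H$ extends to $yF_{k+1}$.

Let $M=\hocolim F_k\in D_Z(X)$. The map $yM=\colim yF_k\to H$ is bijective on the shifts of $G$. So the induced map of homology theories is bijective on the shifts of $G_Z$, hence on $D_Z(X)$. Both theories vanish on all $e_{X\setminus Z}\otimes F$. Therefore the map is an isomorphism.
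\end{proof}

For non-Noetherian schemes we use a statement about arbitrary compactly-generated categories. Over a field, its parts (2) and (3) are \cite[Lemma 3.3]{Bal} and \cite[Lemma 2.14]{CKN}. The passage from small injective dimension to representability is well known, see \cite{Bel,CKN}.

\begin{prop}\label{prop:inj}
Let $\mathcal T$ be a compactly-generated $R$-linear triangulated category. Let $H$ be an $R$-linear cohomological functor on $\mathcal T^c$ whose values are finite $R$-modules.
\begin{enumerate}
\item If $d(R)=0$ and $H=yN$, then $[M,N]\to\Hom(yM,yN)$ is bijective for all $M$.
\item If $d(R)\leq1$ and $H=yN$, then this map is surjective for all $M$.
\item If $d(R)\leq2$, then $H\cong yN$ for some $N\in\mathcal T$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $H$ has injective dimension at most $d=d(R)$ in the abelian category of $R$-linear functors $(\mathcal T^c)^\circ\to\Mod R$. Write $F^+=\Hom_\Z(F,\mathbf Q/\Z)$. If $F$ is flat, then $F^+$ is injective, and both $F^{++}$ and $F^{++}/F$ are flat. Since $H$ has finite values,
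\[
 H\otimes_RF^{++}\cong\Hom_R(H,F^+)^+.
\]
The functor $\Hom_R(H,F^+)$ is homological, hence flat, so its character dual is injective.

Put $F_0=R$ and $F_{k+1}=F_k^{++}/F_k$. Higher $\Ext$ groups from a flat module to a character module vanish. So $\Ext^1(F_{d+1},F_d)=\Ext^{d+1}(F_{d+1},R)=0$, and $F_d$ is a summand of $F_d^{++}$. Tensoring $H$ with the pure exact sequence
\[
 0\to R\to F_0^{++}\to\dots\to F_{d-1}^{++}\to F_d\to0
\]
gives the required resolution.

If $I$ is an injective functor, Brown representability \cite{Nee96} applies to $\Hom(y(-),I)$. It gives $J$ with $yJ=I$ and $[M,J]=\Hom(yM,I)$ for all $M$. If $H$ has an injective resolution $0\to H\to yJ_0\to yJ_1\to0$, let $N'$ be the fiber of the corresponding map $J_0\to J_1$. Then $yN'=H$. Any map $yM\to H$ gives a map $M\to J_0$ that dies in $J_1$, and so it is induced by a map $M\to N'$. In particular, an isomorphism from $yN$ to $yJ$ or to $yN'$ is induced by a morphism, which must be invertible. This proves (1) and (2).

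For (3), take an exact sequence $0\to H\to yJ\to H'\to0$ with $yJ$ injective and $H'$ of injective dimension at most one. As we just saw, $yJ\to H'$ is induced by a morphism $J\to N'$. Its fiber represents $H$.
\end{proof}

\begin{proof}[Proof of theorem 1]
If $R$ is complete local, then $R=\Hom_R(I,I)$ for the injective hull $I$ of the residue field, and so $d(R)=0$. Full faithfulness now follows from lemma \ref{lem:ff} or proposition \ref{prop:inj}. Suppose $(\star)$ holds. A locally-finite functor is of the form $yM$, by theorem \ref{thm:support}(2) and lemma \ref{lem:es}, or by proposition \ref{prop:inj}. By theorem \ref{thm:support}(3), $M$ lies in $\Dc(X)$. The converse is the last statement of theorem \ref{thm:support}.
\end{proof}

The right pseudo-adjoints of \cite[Section 4]{Bal} now exist in the same generality.

\begin{cor}
Let $X$ and $X'$ satisfy $(\star)$ and the assumption of theorem 1. For each $R$-linear exact functor $F:\Dp(X)\to\Dp(X')$, there is a functor $F^\vee:\Dc(X')\to\Dc(X)$, unique up to isomorphism, with natural isomorphisms $[FP,M]\cong[P,F^\vee M]$. If $F$ is an equivalence, so is $F^\vee$.
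\end{cor}

\begin{proof}
Transport precomposition with $F$ through theorem 1.
\end{proof}

\section{Dependence on the base ring}
\label{sec:sharp}

Proposition \ref{prop:inj} and theorem \ref{thm:support} give the three sufficiency statements of theorem 2. For necessity, we find the obstructions in $D(R)$, among large modules, and transfer them to modules finite over $R$ on a suitable affine scheme.

\begin{lem}\label{lem:transfer}
Let $Q=(Q_1\to Q_0)$ be a complex of $R$-modules in degrees $-1$ and $0$. There are an affine $R$-scheme $X=\Spec A$, a section $i:\Spec R\to X$, and an $A$-module $M$ finite over $R$, such that $Q[1]$ is a direct summand of $i^*M$.
\end{lem}

\begin{proof}
Let $B=R[\epsilon]/\epsilon^2$ act on $J=Q_1\oplus Q_0$, with $\epsilon$ acting as the differential. Let $A=B\oplus J$ with $J^2=0$, graded with $B$ in weight zero and $J$ in weight one. Take $M=A/J$ and the augmentation $A\to B\to R$.

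The weight one part of $M\otimes^L_AR$ is the weight one part of $(J\otimes^L_AR)[1]$. Resolving $J$ by graded free modules generated in positive weights identifies it with $(J\otimes_B^LR)[1]$. Finally, $J\otimes^L_BR$ is the complex $\cdots\xrightarrow{\epsilon}J\xrightarrow{\epsilon}J$. As a complex of $R$-modules, this is $Q_1\oplus\bigoplus_{k\geq0}Q[k]$.
\end{proof}

A phantom map $f:M\to N[1]$ sits in a triangle $N\to C\to M\to N[1]$, and $0\to yN\to yC\to yM\to0$ is exact. Write $\langle f\rangle\in\Ext^1(yM,yN)$ for the class of this sequence. It is natural in $M$ and $N$. In particular, $\langle f\rangle=0$ if $f$ is a composite of two phantom maps.

By \cite[Section 2]{Kra}, the adjunction $(i^*,i_*)$ extends along $y$ to an adjoint pair of exact functors between the functor categories. So $i^*$ and $i_*$ preserve phantom maps, and there is an isomorphism
\begin{equation}\label{eq:ext}
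 \Ext^1(yM,yi_*N)\cong\Ext^1(yi^*M,yN)
\end{equation}
that takes $\langle f\rangle$ to the class of the adjoint of $f$.

\begin{proof}[Proof of necessity in theorem 2]
Suppose $d(R)\geq n$, where $n\in\{1,2,3\}$. Syzygies of flat modules are flat, so there is a flat $F$ with $\Ext^n(F,R)\neq0$. Let $F_1$ and $F_2$ be its first two syzygies in a free resolution $P_\bullet$. A map from a perfect complex to a flat module factors through a finite free module, by Lazard's theorem. So every $\Ext^1$ class with flat source is a phantom map.

For $n=1$ or $2$, apply lemma \ref{lem:transfer} with $Q=F$. A nonzero class in $\Ext^n(F,R)$ is a composite of $n$ phantom maps. Shifting it, composing with the projection $i^*M\to F[1]$, and taking the adjoint gives a nonzero map $f:M\to i_*R[n+1]$. This is again a composite of $n$ phantom maps. For $n=1$, it shows that $y$ is not faithful on $\Dc(X)$.

For $n=2$, let $C\in\Dc(X)$ be the fiber of $f$. Since $\langle f\rangle=0$, the map $yC\to yM$ has a section. If this section came from a morphism, the composite $M\to C\to M$ would be invertible, forcing $f=0$. So $y$ is not full.

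For $n=3$, apply lemma \ref{lem:transfer} with $Q=(P_1\to P_0)$. In the triangle
\[
 F_2[1]\to Q\to F\to F_2[2],
\]
the last map is a composite of two phantom maps. So $y(F_2[1])$ is a summand of $yQ$. A nonzero element of $\Ext^1(F_2,R)=\Ext^3(F,R)$ gives a nonzero class in $\Ext^1(yF_2,yR)$, as one sees by evaluating on $R$. Thus $\Ext^1(y(Q[1]),y(R[2]))\neq0$, whereas $[Q[1],R[3]]=0$. By \eqref{eq:ext}, there is an extension
\[
 0\to y(i_*R[2])\xrightarrow{u}H\xrightarrow{v}yM\to0
\]
whose class is not of the form $\langle f\rangle$. The functor $H$ is cohomological and locally-finite. We show that it is not $yC$ for any $C\in D(X)$.

Note first that $[L,L']=\Hom(yL,yL')$ when $L$ lies in degrees $\leq0$ and $L'$ lies in degrees $\geq0$. Indeed, $[L,L']=\Hom_A(H^0L,H^0L')$. Any map from a perfect complex to $L$ factors through a bounded complex $K$ of finite free modules in degrees $\leq0$, and $[K,L']$ injects into $[K^0,L']$. So a natural transformation is also determined by its effect on $H^0$.

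If $H=yC$, then $C$ has cohomology $i_*R$ in degree $-2$, cohomology $M$ in degree $0$, and no other. By the previous paragraph, $u$ and $v$ come from morphisms $i_*R[2]\to C\to M$. These are isomorphisms on $H^{-2}$ and $H^0$ respectively, so they form the truncation triangle of $C$. Its third map $f$ is phantom because $v$ is surjective. The class of our extension is then $\langle f\rangle$, a contradiction.
\end{proof}

To finish, we check that rings with $d(R)\geq3$ exist. The influence of cardinality on such $\Ext$ groups goes back to Gruson and Jensen, see \cite{GJ,Tho}. We give a direct argument for what we need, using a pigeonhole principle in the manner of Sierpi\'nski and Kuratowski.

\begin{lem}\label{lem:poly}
If $k$ is a field with $|k|\geq\aleph_{n-1}$ and $R=k[x_1,\dots,x_n]$, then $d(R)\geq n$.
\end{lem}

\begin{proof}
Choose $I_j\subset k^\times$ of cardinality $\aleph_{j-1}$. Let $F_j\subset k(x_j)$ be the $k[x_j]$-module generated by the elements $1/(x_j-a)$ for $a\in I_j$. It is flat. It has generators $e$ and $e_a$, with independent relations $(x_j-a)e_a=e$. Tensoring these presentations gives a free resolution of the flat $R$-module $F=F_1\otimes_k\dots\otimes_kF_n$. So $\Ext^n(F,R)$ is the module of functions $I_1\times\dots\times I_n\to R$ modulo those of the form
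\[
 a\mapsto\sum_j\bigl(u_j(a)+(x_j-a_j)v_j(a)\bigr),\qquad u_j\text{ independent of }a_j.
\]
Suppose $1/(a_1\cdots a_n)$ has this form. Setting $x=a$ gives $1/(a_1\cdots a_n)=\sum_jf_j(a)$, where $f_j$ is a polynomial in $a_j$ when the other variables are fixed.

For any such functions $f_j$, there are finite nonempty sets $J_j\subset I_j$ such that $f_j$ has degree at most $|J_j|-2$ in $a_j$ whenever $a_l\in J_l$ for all $l\neq j$. We prove this by induction on $n$. For each value of $a_n$, choose $J_1,\dots,J_{n-1}$ that work for $f_1,\dots,f_{n-1}$. There are fewer than $|I_n|$ possible choices, so one choice occurs for infinitely many $a_n$. Let $J_n$ be a large enough finite set of those values.

The divided difference over a finite set $J\subset k^\times$ kills polynomials of degree at most $|J|-2$ and sends $1/x$ to $\pm1/\prod_{a\in J}a$. So the product of the divided differences over $J_1,\dots,J_n$ kills each $f_j$ but not their sum. This is absurd, and hence $\Ext^n(F,R)\neq0$.
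\end{proof}

\begin{cor}
Let $R=\mathbf C[x_1,x_2,x_3]$. The functor $y:\Dc(X)\to\Dp(X)^\vee$ is essentially surjective for every quasi-compact separated $R$-scheme $X$ if and only if the continuum hypothesis holds.
\end{cor}

\begin{proof}
Over a ring of cardinality $\aleph_1$, flat modules have projective dimension at most two \cite{GJ}. So the continuum hypothesis gives $d(R)\leq2$. Its negation gives $d(R)\geq3$, by lemma \ref{lem:poly}. Apply theorem 2.
\end{proof}

\end{document}
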